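\documentclass[11pt]{article}

\usepackage[a4paper,hmargin=2.75cm,vmargin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Isochronous potentials with equally spaced spectrum in the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

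\begin{document}
\maketitle

\begin{abstract}
The harmonic oscillator and the isotonic oscillators $V_0(x)=\frac14(x-g/x)^2$, $g>0$, have classical orbits of constant period and equally spaced quantum levels. Dorignac left open in 2005 whether any other analytic potential has both properties. We show that there are many. For every $g>0$ and $d\in\N$ we construct a $d$-parameter family of distinct, real analytic, isochronous potentials $V$ on $(0,\infty)$ such that $-d^2/dx^2+V$ has exactly the spectrum of $-d^2/dx^2+V_0$. To first order, $V-V_0$ is a linear combination of the functions $x^{-1}\sin(\xi_j\log(x/\sqrt g))$, where the frequencies $\xi_j$ solve an explicit equation involving the gamma function.
\end{abstract}

\noindent{\small\textbf{2020 MSC:} 34A55, 34C15, 34L40, 81Q10}

\section{Introduction}

We study Schr\"odinger operators
\[
H=-\frac{d^2}{dx^2}+V(x),\qquad x\in\R_+:=(0,\infty),
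\]
realized in $L^2(\R_+)$ as Friedrichs extensions, where $V$ is a single well that tends to $+\infty$ at both ends. The potential is called \emph{isochronous} if the period
\[
T(E)=\int_{\{V<E\}}\frac{dx}{\sqrt{E-V(x)}}
\]
of the classical Hamiltonian $p^2+V(x)$ does not depend on the energy $E$. The quantum counterpart of this property is that the eigenvalues $\lambda_0<\lambda_1<\cdots$ of $H$ be equally spaced.

The harmonic oscillator, on the whole line, has both properties. So does the isotonic oscillator
\[
V_0(x):=\frac14\Bigl(x-\frac gx\Bigr)^2,\qquad g>0,
\]
whose period is $\pi$ and whose operator $H_0$ has the eigenvalues
\begin{equation}\label{eq:spec0}
\lambda_n^0=2n+1+\nu-\frac g2\quad(n\ge0),\qquad \nu:=\frac12\sqrt{1+g^2}.
\end{equation}
The question is whether these are the only analytic potentials with both properties, up to changes of units and of origin. It was left open by Dorignac \cite{dorignac} and is raised again in \cite{chouikha}.

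The answer is negative. To state it, define the odd, continuous function
\begin{equation}\label{eq:theta}
\theta(\xi):=2\arg\Gamma\bigl(\nu+\tfrac12+\tfrac i2\xi\bigr)-\xi\log\frac g2 .
\end{equation}
It is an increasing bijection of $\R$ (Lemma~\ref{lem:M}), so $\theta(\xi_j)=2\pi j$ defines a number $\xi_j$ for every $j\in\Z$. Our main result is Theorem~\ref{thm:main}, which yields the following.

\begin{thm}
Fix $g>0$ and $d\in\N$. For every sufficiently small $c\in\R^d$ there is a real analytic single well $V_c$ on $\R_+$ such that:
\begin{enumerate}[label=(\roman*)]
\item $T(E)=\pi$ for every $E>\min V_c=0$;
\item the spectrum of $-d^2/dx^2+V_c$ is $\{2n+1+\nu-g/2\}_{n\ge0}$;
\item uniformly in $x\in\R_+$,
\[
x\bigl(V_c(x)-V_0(x)\bigr)=\sum_{j=1}^dc_j\sin\Bigl(\xi_j\log\frac x{\sqrt g}\Bigr)+O\bigl(|c|^{11/8}\bigr).
\]
\end{enumerate}
Different values of $c$ give different potentials, and $V_c$ is not an isotonic oscillator if $c\ne0$.
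\end{thm}

Planck's constant is fixed here. Replacing $V_c(x)$ by $\hbar V_c(x/\sqrt\hbar)$ gives examples for any value of $\hbar$, but we do not claim that one potential works for all values at once. Our potentials live on a half-line, as the isotonic oscillator does. We do not classify all potentials with both properties, and we do not know whether the harmonic oscillator is the only one that is finite on the whole line.

Each property by itself is very flexible. Isochronous wells are obtained by shearing a parabola \cite[\S12]{landau}, or equivalently from involutions \cite{gorni}. Equally spaced spectra are obtained by isospectral deformation \cite{abraham,mckean}. Neither property implies the other \cite{nieto,ghosh,stillinger}; see also \cite{asorey}. The results on potentials with both properties have pointed towards rigidity. Chalykh and Veselov \cite{chalykh} proved that the harmonic and isotonic oscillators are the only rational isochronous potentials. Dorignac \cite{dorignac} computed the WKB corrections of orders $\hbar^2$ and $\hbar^4$ for analytic isochronous potentials. He noted that such an analysis cannot exclude further examples, though he considered the cancellations they would require unlikely.

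As in the book of P\"oschel and Trubowitz \cite{poeschel}, we linearize the eigenvalues by means of squared eigenfunctions. The linearized problem has two symmetries. Isochrony asks $x(V-V_0)$ to be odd under $x\mapsto g/x$, while the first order eigenvalue shifts obey the Pasternack-type inversion relation of Cordero-Soto and Suslov \cite{suslov}. The Mellin transform diagonalizes the composition of the two, and the frequencies $\xi_j$ give its fixed vectors. To invert the linearized map we use a generating function with a factor $(1-\zeta)^{-1/2}$, a device employed for Hermite functions by Chelkak, Kargaev and Korotyaev \cite{ckk,ck}. The nonlinear problem calls for control of the second differences of the eigenvalues. We get it from an exact commutator sum rule, of the kind studied by Harrell and Stubbe \cite{harrell}.

Section~\ref{sec:prelim} contains the notation and the function spaces. The linearized problem is solved in Section~\ref{sec:linear}, and isochronous potentials near $V_0$ are constructed in Section~\ref{sec:iso}. Sections~\ref{sec:functions} and~\ref{sec:values} deal with the perturbed eigenfunctions and eigenvalues. The proof is completed in Section~\ref{sec:main}. The Appendix collects what we need about Laguerre functions.

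\section{Preliminaries}\label{sec:prelim}

We fix $g>0$, so that $\nu>\frac12$ and $2\nu>g$. Constants denoted by $C$ depend only on $g$ (and on $d$ in Section~\ref{sec:main}). We write
\[
k_n:=(n+1)^{1/2},\qquad\av\xi:=(1+\xi^2)^{1/2},\qquad\delta:=\tfrac1{40}.
\]
Functions of $x\in\R_+$ are also regarded as functions of $u\in\R$, where
\[
x=\sqrt g\,e^u .
\]
A prime denotes $\partial_x$ and a dot denotes $\partial_u=x\partial_x$. The symbols $\norm\cdot$ and $(\cdot,\cdot)$ refer to $L^2(\R_+,dx)$, whereas $\norm\cdot_p$ is the norm of $L^p(\R,du)$. The space $\fh^s$ consists of the real sequences with $\sum_{n\ge0}(n+1)^{2s}\sigma_n^2<\infty$, and $\fh:=\fh^{1/8}$.

Let $\phi_n$ be the normalized eigenfunctions of $H_0$, as given in the Appendix. For a continuous function $F=O(e^{|u|})$, set
\[
\av F_n:=\int F\phi_n^2\,du,\qquad L_nF:=\int F\,(\partial_u^2-1)(\phi_n^2)\,du .
\]
Thus $\av F_n$ is the first order shift of $\lambda_n^0$ under the perturbation $F/x$. For $F\in H^2_{\rm loc}(\R)$ define
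\[
[F]:=\norm F_\infty+\norm{e^{-\delta|u|}\dot F}_2+\norm{e^{-3|u|/4}\ddot F}_2+\sup_nk_n|\av F_n| .
\]
If $[F]<\infty$, then $\dot F=O(e^{3|u|/4})$ and $L_nF=\int(\ddot F-F)\phi_n^2\,du$. Let $\cX$ be the space of real, odd functions $Q(u)$ with
\[
\norm Q_\cX:=[Q]+\norm Q_{H^3(-1,1)}<\infty .
\]
We will use the implication
\begin{equation}\label{eq:decay}
|F|\le e^{-|u|/8}\quad\Longrightarrow\quad|\av F_n|\le C/k_n .
\end{equation}
It holds because $\phi_n^2\le C/k_n$ for $x\le k_n$ by Lemma~\ref{lem:phi}, while $\int_{x\ge k_n}\phi_n^2\,dx/x\le1/k_n$.

The following description of isochrony is classical; see \cite{gorni}.

\begin{lemma}\label{lem:involution}
Let $\iota$ be a $C^1$ involution of $\R_+$ with $\iota'<0$. Then $V(x)=\frac14(x-\iota(x))^2$ is a single well with minimum $0$, and $T(E)=\pi$ for all $E>0$.
\end{lemma}
\begin{proof}
The map $Y=\frac12(x-\iota(x))$ is an increasing diffeomorphism of $\R_+$ onto $\R$. Its inverse satisfies $x(Y)-x(-Y)=2Y$. Hence $T(E)=2\int_0^{\sqrt E}(E-Y^2)^{-1/2}dY=\pi$.
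\end{proof}

\section{The linearized problem}\label{sec:linear}

\subsection{The multiplier $M(z)$}

Define
\[
M(z):=\Bigl(\frac g2\Bigr)^z\,\frac{\Gamma(\nu+\frac12-\frac z2)}{\Gamma(\nu+\frac12+\frac z2)},
\]
so that $M(-z)=1/M(z)$ and $M(i\xi)=e^{-i\theta(\xi)}$. By Lemma~\ref{lem:generating},
\begin{equation}\label{eq:inversion}
\av{e^{-zu}}_n=M(z)\av{e^{zu}}_n,\qquad L_ne^{-zu}=M(z)L_ne^{zu}\qquad(|\re z|\le1).
\end{equation}
The second identity follows from the first because $L_ne^{zu}=(z^2-1)\av{e^{zu}}_n$. In particular,
\begin{equation}\label{eq:kernel}
\av{\sin\xi_ju}_n=L_n(\sin\xi_ju)=0\quad\text{for all $n$ and $j$}.
\end{equation}
From now on $z=b+i\xi$ with $b,\xi\in\R$.

\begin{lemma}\label{lem:M}
The function $M$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $|M(z)|\le(g/2\nu)^b$ for $0\le b\le1$.
\item $|M(z)|\le C\av\xi^{-b}$ for $|b|\le1$, and $|M(z)|\le C(g/|\xi|)^b$ for $b\ge0$, $|\xi|\ge1$.
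\item $\theta'\ge\log(2\nu/g)>0$. The zeros of $1-M$ in $|b|\le1$ are the points $i\xi_j$, where its derivative is $\theta'(\xi_j)$. Also, $\sum_{|\xi_j-l|\le1}1/\theta'(\xi_j)\le C$ for all $l\in\Z$.
\item $|1-M(z)|\ge1$ if $|b|\le1$, $\theta(\xi)\in\pi+2\pi\Z$ and $|\xi|$ is large.
\end{enumerate}
\end{lemma}
\begin{proof}
$M$ has no zeros or poles in $|b|\le1$. There Stirling's formula gives the first bound in (ii), as well as
\begin{equation}\label{eq:logder}
M'(z)/M(z)=-\log(|\xi|/g)+O(1/|\xi|),\qquad|\xi|\to\infty .
\end{equation}
The second bound in (ii) follows, since $|M(z+2)|\le(g/\xi)^2|M(z)|$.

We have $|M(i\xi)|=1$ and $|M(1+i\xi)|=g/|2\nu+i\xi|$, so (i) is the three lines theorem. By (i) and $M(-z)=1/M(z)$, the zeros of $1-M$ in the strip lie on the imaginary axis. Differentiating (i) at $b=0$ gives $\theta'=-\partial_b\log|M|\ge\log(2\nu/g)$. By \eqref{eq:logder}, $\max\theta'\le C\min\theta'$ on each interval $[l-1,l+1]$. That interval contains at most $1+\max\theta'/\pi$ of the points $\xi_j$, which proves (iii). In the situation of (iv), $M(i\xi)=-1$, and \eqref{eq:logder} shows that $\re M(z)<0$.
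\end{proof}

Write $|A|_{b,s}$ for the norm of $\av\xi^sA(b+i\xi)$ in $L^2(d\xi)$. Let $\cA$ be the space of functions that are holomorphic in $-\frac14<b<1$, satisfy $A(\bar z)=\overline{A(z)}$, and have
\[
\norm A_\cA:=\sup_{-1/5\le b\le4/5}|A|_{b,3/4}+|A|_{\delta,1}+|A|_{3/4,2}<\infty .
\]
For $A\in\cA$ define, with integrals along $\re z=\frac12$,
\[
P_A(u):=\frac1{2\pi i}\int A(z)e^{zu}dz,\qquad
\Pi_A(u):=\frac1{2\pi i}\int\frac{A(z)\,e^{zu}}{1-M(z)}dz,
\]
and $SA(u):=\Pi_A(u)-\Pi_A(-u)$. These functions are real. The next lemma says that the odd function $SA$ has the same first order effect on the spectrum as $P_A$.

\begin{lemma}\label{lem:S}
Suppose $A\in\cA$. Then $[SA]\le C\norm A_\cA$, and $L_n(SA)=L_nP_A$ for all $n$. Moreover,
\begin{equation}\label{eq:residues}
SA(u)=\sum_{j\in\Z}\frac{A(i\xi_j)}{\theta'(\xi_j)}e^{i\xi_ju}+o(1),\qquad u\to+\infty,
\end{equation}
and the coefficients have $\ell^1$ norm at most $C\norm A_\cA$.
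\end{lemma}
\begin{proof}
Assume $\norm A_\cA=1$. Let $A_l^*$ be the maximum of $|A|$ on the rectangle $-\frac18\le b\le\frac34$, $|\xi-l|\le1$. The mean value inequality gives $\sum_l\av l^{3/2}(A_l^*)^2\le C$, hence $\sum_lA_l^*\le C$. So the line of integration can be moved within $-\frac18\le b\le\frac34$ for $P_A$, and within $0<b\le\frac34$ for $\Pi_A$. This yields $|P_A|\le Ce^{-|u|/8}$ and $|\Pi_A|\le Ce^{\delta u}$. By Lemma~\ref{lem:M}(i) and Plancherel's theorem on the lines $b=\delta$ and $b=\frac34$,
\[
\norm{e^{-\delta u}\dot\Pi_A}_2+\norm{e^{-3u/4}\ddot\Pi_A}_2\le C .
\]

Now move the line for $\Pi_A$ to $b=-\frac18$, using the horizontal segments of Lemma~\ref{lem:M}(iv). On that line $|M|\ge(2\nu/g)^{1/8}>1$, so it contributes $O(e^{-u/8})$. The residues give the series in \eqref{eq:residues}, whose coefficients have $\ell^1$ norm at most $C\sum_lA_l^*$ by Lemma~\ref{lem:M}(iii). This proves \eqref{eq:residues} and $\norm{\Pi_A}_\infty\le C$.

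Finally, \eqref{eq:inversion} and Fubini's theorem give $\av{SA}_n=\av{P_A}_n$ and $L_n(SA)=L_nP_A$. The last term of $[SA]$ is therefore controlled by \eqref{eq:decay}.
\end{proof}

\begin{lemma}\label{lem:entire}
Suppose $MB\in\cA$, and that $B$ is holomorphic near the set $\{b=\frac12\}\cup\{b\ge\frac12,\,|\xi|\ge1\}$, on which $|B(z)|\le K(Cb)^{b/2}\av\xi^{-1}$. Then $S(MB)$ is an entire function of $u$, and its $H^3(-1,1)$ norm is at most $CK$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:M}(ii) there is $T\ge1$ such that $|M|\le\frac12$ for $b\ge\frac12$, $|\xi|\ge T$. If in addition $b\le|\xi|$, then
\[
\Bigl|\frac{MB}{1-M}\Bigr|\le CK\av\xi^{-1}\bigl(C|\xi|^{-1/2}\bigr)^b .
\]
For real $u$ we may therefore bend the contour in $\Pi_{MB}$ to $b=\frac12+\max(|\xi|-T,0)$. On the new contour the bound decays faster than any exponential. The integral thus converges locally uniformly for complex $u$, and it is $O(K)$ for $|u|\le2$. Cauchy's estimates finish the proof.
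\end{proof}

\subsection{A right inverse}

\begin{proposition}\label{prop:inverse}
There is a bounded linear map $\sigma\mapsto A_\sigma$ from $\fh$ to $\cA$ such that $SA_\sigma$ is real analytic, $\norm{SA_\sigma}_\cX\le C\norm\sigma_\fh$, and $L_n(SA_\sigma)=\sigma_n$ for all $n\ge0$.
\end{proposition}
\begin{proof}
The construction is linear, and we estimate it for $\norm\sigma_\fh=1$. Identify sequences with power series in $\zeta$, and put
\[
r:=(1-\zeta)^{1/2}\sigma,\qquad\tilde r:=(1-\zeta)^{-1/2}\sigma .
\]
The coefficients of $(1-\zeta)^{1/2}$ are $O(j^{-3/2})$, so $\norm r_{\fh^{1/8}}\le C$. Those of $(1-\zeta)^{-1/2}$ are $O(j^{-1/2})$. Apply Schur's test, with the test sequence $(j+1)^{-1/2}$, to the kernel
\[
(n+1)^{-3/8}(n-j+1)^{-1/2}(j+1)^{-1/8}\qquad(0\le j\le n).
\]
It gives $\norm{\tilde r}_{\fh^{-3/8}}\le C$.

We first find $F$ with $\av F_n=\sigma_n$. Let $C_\nu$ and $\gamma_j\asymp(j+1)^{\nu-1/2}$ be as in Lemma~\ref{lem:generating}. Choose a real, even $\chi\in C_c^\infty(-\frac\pi2,\frac\pi2)$ with $\sum_l\chi(\alpha+l\pi/2)=2/\pi$. Then $\int\chi(\alpha)e^{4ij\alpha}d\alpha$ equals $1$ for $j=0$ and vanishes for the other integers $j$. Set $\beta(\alpha):=\sum_j(r_j/\gamma_j)e^{4ij\alpha}$, and define a compactly supported $p\in H^{\nu-3/8}(\R)$ by
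\[
p(t)\,dt=C_\nu^{-1}(1+it)^{2\nu+1}\chi(\alpha)\beta(\alpha)\,d\alpha,\qquad t=\tan\alpha .
\]
With $\rho=x^2/2$ and $\hat p(\rho)=\int p(t)e^{-it\rho}dt$, let
\[
F:=x\rho^\nu\hat p(\rho).
\]
This function is real, and it is entire in $u$. Since $(1-it)/(1+it)=e^{-2i\alpha}$, formula \eqref{eq:generating} gives
\[
\sum_n\zeta^n\int F\phi_n^2\,du=\sum_n\zeta^n\int p(t)E_n(it)\,dt=(1-\zeta)^{-1/2}r=\sigma .
\]

Next we estimate $F$. For $u\le0$, the Taylor series of $\hat p$ gives $F=\sum_{l\ge0}f_le^{(2\nu+1+2l)u}$ with $\sum|f_l|\le C$. The Sobolev bound on $p$ gives
\begin{equation}\label{eq:Ftop}
\norm{e^{-3u/4}F}_2\le C .
\end{equation}
We also need a better decay rate, at the cost of one derivative. We have $r_j=\tilde r_j-\tilde r_{j-1}$ and $\gamma_j/\gamma_{j-1}=1+O(1/j)$. Hence
\[
\beta=(1-e^{4i\alpha})\beta_1+\beta_2,
\]
where the Fourier coefficients of $\beta_1$ are $\tilde r_j/\gamma_j$, bounded in $\fh^{\nu-7/8}$, and those of $\beta_2$ are bounded in $\fh^{\nu+1/8}$. So $p=tp_1+p_2$, where $p_1$ and $p_2$ have fixed compact support and are bounded in $H^{\nu-7/8}$ and $H^{\nu+1/8}$ respectively. It follows that $F=\dot F_1+F_2$ with
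\[
F_1=\tfrac i{\sqrt2}\rho^{\nu-1/2}\hat p_1,\qquad F_2=\sqrt2\,\rho^{\nu+1/2}\hat p_2-(2\nu-1)F_1,
\]
and
\[
|F_1|_{u=0}|+\int_0^\infty\bigl(|F_1|^2+|F_2|^2\bigr)e^{u/2}du\le C .
\]
The transform $\int Fe^{-zu}du$, defined for $\frac34<b<1$, therefore continues to $b>-\frac14$ as
\[
\widetilde F(z)=\sum_{l\ge0}\frac{f_l}{2\nu+1+2l-z}-F_1|_{u=0}+\int_0^\infty(zF_1+F_2)e^{-zu}du .
\]

Put $A_\sigma:=\widetilde F/(z^2-1)$. The last formula gives $|A_\sigma|_{b,1}\le C$ for $-\frac15\le b\le\frac45$, and \eqref{eq:Ftop} gives $|A_\sigma|_{3/4,2}\le C$. Thus $A_\sigma$ and $MA_\sigma$ are bounded in $\cA$. The function $P=P_{A_\sigma}$ solves $\ddot P-P=F$, so Lemma~\ref{lem:S} yields $L_n(SA_\sigma)=L_nP=\sigma_n$.

The same differential equation shows that $P$ is entire and bounded in $H^3(-1,1)$. Finally,
\[
SA_\sigma(u)=P(u)-P(-u)+S(MA_\sigma)(u),
\]
and Lemma~\ref{lem:entire} applies to the last term, because $|A_\sigma|\le C\av\xi^{-1}$ on the set considered there.
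\end{proof}

\section{The isochronous potentials}\label{sec:iso}

Perturbations $Q/x$ with $Q$ odd preserve isochrony to first order. We now correct them so that they preserve it exactly. The correction is made very small for large $x$, which will later give analyticity.

\begin{proposition}\label{prop:chart}
There is $\varkappa>0$ such that the following holds for small $\eps$, with $\Omega(u):=\exp(-u/4+\varkappa e^{2u})$. To every $Q$ with $\norm Q_\cX\le\eps$ one can assign a function $R=R(Q)$ such that $V=V_0+(Q+R)/x$ has the form described in Lemma~\ref{lem:involution}, and
\begin{equation}\label{eq:R}
\norm{\Omega R}_2+\norm{\Omega\dot R}_2\le C\eps^{3/2},\qquad\norm{e^u\Omega\ddot R}_2\le C\eps .
\end{equation}
If $Q$ is real analytic, so is $R$. On this ball, $Q\mapsto R$ is continuous for locally uniform convergence.
\end{proposition}
\begin{proof}
We use the norms
\[
\norm f_\cY:=\norm{e^{|u|}f}_\infty+\sum_{i\le2}\norm{e^{|u|/4}\partial_u^if}_2,\qquad
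\norm f_\cZ:=\sum_{i\le1}\norm{e^{5|u|/4}\partial_u^if}_2 .
\]
On unit intervals $I$ one has the Gagliardo--Nirenberg inequality $\norm{\dot f}_{L^4(I)}^2\le C\norm f_{L^\infty(I)}\norm f_{H^2(I)}$. Together with the Sobolev inequality and the product rule, it gives
\begin{equation}\label{eq:algebra}
\norm{\dot f}_\infty+\norm{e^{5|u|/8}\dot f}_4\le C\norm f_\cY,\qquad
\norm{f_1f_2}_\cY+\norm{f_1f_2}_\cZ\le C\norm{f_1}_\cY\norm{f_2}_\cY .
\end{equation}

Set $\kappa(u):=\tanh(\sinh2u)$ and
\[
y_0:=-\frac{g^{-3/2}Q}{\sinh u},\qquad a:=\frac{\kappa e^{-u}}{4\sinh u},\qquad
y_1:=\frac{2y_0}{1+\sqrt{1-4ay_0}},\qquad h:=\frac{1+\kappa}2\log(1+y_1).
\]
The function $y_0$ is even and $\norm{y_0}_\cY\le C\eps$; near $u=0$ this uses the $H^3$ norm of $Q$. The function $a$ is real analytic and bounded, with bounded derivatives. Since $y_1=y_0+ay_1^2$,
\begin{equation}\label{eq:Qy}
Q=g^{3/2}\bigl(-y_1\sinh u+\tfrac14\kappa e^{-u}y_1^2\bigr).
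\end{equation}
Expanding in powers of $y_0$, and using \eqref{eq:algebra} and the oddness of $\kappa$, we get
\begin{equation}\label{eq:h}
\norm h_\cY\le C\eps,\qquad\norm{h(u)+h(-u)-y_0(u)}_\cZ\le C\eps^2 .
\end{equation}

The map $\Psi(u):=u-h(u)$ is an increasing diffeomorphism of $\R$. So $v(u):=\Psi^{-1}(-\Psi(u))$ is a decreasing involution, and we take $\iota(x):=\sqrt g\,e^{v(u)}$. Put
\[
\tau(u):=u+v(u)=h(u)+h(v(u)),\qquad y:=e^\tau-1 .
\]
For $V=\frac14(x-\iota(x))^2$, direct computation gives
\begin{equation}\label{eq:Vy}
Q+R:=x(V-V_0)=g^{3/2}\bigl(-y\sinh u+\tfrac14e^{-u}y^2\bigr).
\end{equation}
Every step preserves real analyticity. Every step also preserves locally uniform convergence, because on a ball of $\cX$ such convergence implies local $C^1$ convergence.

It remains to prove \eqref{eq:R}. From $\dot\tau=(\dot h(u)-\dot h(v))/(1-\dot h(v))$ we obtain $\norm\tau_\cY\le C\eps$. The function $\tau-h(u)-h(-u)$ and its derivative are
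\[
\tau\int_0^1\dot h(-u+t\tau)\,dt\qquad\text{and}\qquad\dot\tau\,\dot h(v)-\tau\int_0^1\ddot h(-u+t\tau)\,dt .
\]
The maps $u\mapsto-u+t\tau(u)$ are $C^1$-close to $u\mapsto-u$. By \eqref{eq:algebra}, this function is therefore $O(\eps^2)$ in $\cZ$. With \eqref{eq:h} it follows that $\norm y_\cY\le C\eps$ and $\norm{y-y_0}_\cZ\le C\eps^2$. Then \eqref{eq:Vy} and the definition of $y_0$ yield
\begin{equation}\label{eq:Rpoly}
\norm{e^{|u|/4}R}_2+\norm{e^{|u|/4}\dot R}_2\le C\eps^2,\qquad\norm{e^{-3|u|/4}\ddot R}_2\le C\eps .
\end{equation}
This proves \eqref{eq:R} on $u\le0$.

On $I=[l,l+1]$, $l\ge0$, consider
\[
\tau-\log(1+y_1)=h\circ v-\tfrac12(1-\kappa)\log(1+y_1).
\]
The factors $1+\kappa(v)$ and $1-\kappa(u)$ make its $H^2(I)$ norm at most $C\eps\exp(-e^{2l}/C)$. Subtracting \eqref{eq:Qy} from \eqref{eq:Vy} gives a bound of the same form for $\norm R_{H^2(I)}$. By \eqref{eq:Rpoly} we also have $\norm R_{H^1(I)}\le C\eps^2$. The geometric mean of these two bounds completes the proof of \eqref{eq:R}, for small $\varkappa$.
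\end{proof}

By \eqref{eq:R}, $|R|\le C\eps^{3/2}e^{-|u|/4}$. In view of \eqref{eq:decay}, we thus have $[Q+R]\le C\eps$.

The second derivative of $R$ is only $O(\eps)$. The decay of $M$ compensates for this.

\begin{lemma}\label{lem:AR}
For $R$ satisfying \eqref{eq:R}, let $A^R(z):=M(z)\int Re^{zu}du$. Then $SA^R$ is real analytic, $L_n(SA^R)=L_nR$ for all $n$, and
\[
\norm{A^R}_\cA+\norm{SA^R}_\cX\le C\eps^{11/8}.
\]
\end{lemma}
\begin{proof}
The function $B(z)=\int Re^{zu}du$ is holomorphic for $b>-\frac14$. By Plancherel's theorem, $|B|_{b,1}\le C\eps^{3/2}$ for $-\frac15\le b\le\frac45$, and $|B|_{3/4,2}\le C\eps$. H\"older's inequality gives
\[
|B|_{3/4,5/4}\le C(\eps^{3/2})^{3/4}\eps^{1/4}=C\eps^{11/8}.
\]
The bound on $\norm{A^R}_\cA$ now follows from Lemma~\ref{lem:M}(ii). For $b\ge\frac12$,
\[
|zB(z)|\le\norm{\Omega\dot R}_2\,\norm{e^{bu}/\Omega}_2\le C\eps^{3/2}(Cb)^{b/2},
\]
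so Lemma~\ref{lem:entire} applies. Since $R=\frac1{2\pi i}\int B(z)e^{-zu}dz$, formula \eqref{eq:inversion} gives $L_nR=L_nP_{A^R}$. Lemma~\ref{lem:S} gives the remaining assertions.
\end{proof}

\section{Estimates on the eigenfunctions}\label{sec:functions}

In this section and the next, $F$ is real, $[F]\le\eps$ with $\eps$ small, $q=F/x$ and $H=H_0+q$. On the form domain of $H_0$,
\begin{equation}\label{eq:form}
\norm{f'}^2+\norm{xf}^2+\norm{f/x}^2\le C\norm{H_0^{1/2}f}^2 .
\end{equation}
Since $|q|\le\frac\eps2(1+x^{-2})$, the operator $H$ lies between two shifted isotonic operators, with $\nu^2$ replaced by $\nu^2\pm\eps/2$. The min-max principle and \eqref{eq:spec0} give
\begin{equation}\label{eq:crude}
|\lambda_n-\lambda_n^0|\le C\eps .
\end{equation}
Let $\psi_n$ be the real normalized eigenfunctions of $H$, with $(\psi_n,\phi_n)\ge0$, and put $\eta_n:=\psi_n-\phi_n$. By \eqref{eq:form}, $\norm{q\psi_n}\le C\eps k_n$ and $\norm{x\psi_n}\le Ck_n$.

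We use the norm $\norm f_*:=\norm{e^{\delta|u|/2}f}_4$, for which
\begin{equation}\label{eq:holder}
\int|Gf_1f_2|\,du\le\norm{e^{-\delta|u|}G}_2\norm{f_1}_*\norm{f_2}_* .
\end{equation}
It is dominated by the form norm, because $f(x)^2\le C\min(x,1)\norm{H_0^{1/2}f}^2$. Lemma~\ref{lem:phi} gives $\norm{\phi_n}_*\le Ck_n^{-1/2+\delta}$. We also note that
\begin{equation}\label{eq:sum}
\sum_{m\ne n}\frac{k_m^{-1+2\delta}}{|m-n|}\le Ck_n^{-1+3\delta}.
\end{equation}

\begin{lemma}\label{lem:eta}
For all $n\ge0$,
\begin{gather}
\norm{\psi_n}_*\le Ck_n^{-1/2+\delta},\qquad\norm{\eta_n}_*\le C\eps k_n^{-3/2+4\delta},\label{eq:star}\\
\norm{\eta_n}+|\lambda_n-\lambda_n^0|\le C\eps/k_n .\label{eq:L2}
\end{gather}
Moreover, $(x^2\psi_n,\psi_{n+1})\ne0$.
\end{lemma}
\begin{proof}
Fix $n$ and write $k=k_n$ and $\psi_n=\alpha\phi_n+\psi^\perp$, with $\psi^\perp\perp\phi_n$. Put $a_m:=(q\psi_n,\phi_m)$. Then
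\[
\psi^\perp=\sum_{m\ne n}\frac{a_m\phi_m}{\lambda_n-\lambda_m^0},\qquad|\lambda_n-\lambda_m^0|\ge|n-m|,
\]
with convergence in the form norm. By \eqref{eq:holder}, $|a_m|\le C\eps k_m^{-1/2+\delta}\norm{\psi_n}_*$. So \eqref{eq:sum} gives $\norm{\psi^\perp}_*\le C\eps k^{-1+3\delta}\norm{\psi_n}_*$. For small $\eps$ this proves \eqref{eq:star} with $\psi^\perp$ in place of $\eta_n$. Consequently,
\[
|a_n|\le|\av F_n|+C\eps\norm{\psi^\perp}_*\norm{\phi_n}_*\le C\eps/k .
\]

The bound \eqref{eq:L2} will be needed without any logarithmic loss. By \eqref{eq:ladder} and Bessel's inequality,
\[
\sum_m\bigl|\sqrt{m+\nu+1}\,a_m-\sqrt{m+1}\,a_{m+1}\bigr|^2\le\tfrac12\norm{xq\psi_n}^2\le\eps^2 .
\]
Also $\sum_ma_m^2=\norm{q\psi_n}^2\le C\eps^2k^2$. These two bounds imply
\[
\sum_{m\ge n/2}|a_{m+1}-a_m|^2\le C\eps^2/k^2 .
\]
The discrete Hardy inequality, applied on each side of $n$, gives the same bound for the sum of $|a_m-a_n|^2/(m-n)^2$ over $m\ge n/2$, $m\ne n$. Therefore
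\[
\norm{\psi^\perp}^2\le\sum_{m\ne n}\frac{a_m^2}{(m-n)^2}\le Ca_n^2+\frac{C\eps^2}{k^2}+\frac C{k^4}\sum_{m<n/2}a_m^2\le\frac{C\eps^2}{k^2}.
\]
Since $0\le1-\alpha\le\norm{\psi^\perp}^2$ and $\alpha(\lambda_n-\lambda_n^0)=a_n$, both \eqref{eq:star} and \eqref{eq:L2} follow.

The vector $(H_0-\lambda_n^0)\eta_n=(\lambda_n-\lambda_n^0-q)\psi_n$ has norm at most $C\eps k$. Pairing it with $\eta_n$ and using \eqref{eq:form}, we find $\norm{x\eta_n}\le C\eps$. Hence $(x^2\psi_n,\psi_{n+1})$ differs by $O(\eps k)$ from $(x^2\phi_n,\phi_{n+1})=-2\sqrt{(n+1)(n+\nu+1)}$, and it does not vanish.
\end{proof}

\begin{lemma}\label{lem:weyl}
For all $x>0$, $\sum_nk_n^{-3/2}\psi_n(x)^2\le Cx^{-1/2}$. The same holds for $\phi_n$.
\end{lemma}
\begin{proof}
We have $V_0+q\ge x^2/4-C$. By the Feynman--Kac formula, the kernel of $e^{-tH}$ is at most $e^{Ct}$ times Mehler's kernel. Thus $\sum_ne^{-t\lambda_n}\psi_n(x)^2\le Ct^{-1/2}e^{-tx^2/C}$ for $0<t\le1$. Multiply by $t^{-1/4}$ and integrate over $(0,1)$.
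\end{proof}

\begin{lemma}\label{lem:difference}
Let $\Delta_n:=\psi_n^2-\phi_n^2$. The sequence $\int(\ddot F-F)\Delta_n\,du$ has norm at most $C\eps^2$ in $\fh$.
\end{lemma}
\begin{proof}
Let $I_n^+$ and $I_n^-$ be the integrals over $u>0$ and $u<0$. Put $f=(\ddot F-F)/x$ for $u>0$ and $f=0$ otherwise. By \eqref{eq:L2},
\[
|I_n^+|\le C\eps k_n^{-1}\norm{f(\psi_n+\phi_n)}.
\]
Lemma~\ref{lem:weyl} then gives
\[
\sum_nk_n^{1/2}|I_n^+|^2\le C\eps^2\int f^2x^{-1/2}dx\le C\eps^2\int_0^\infty(\ddot F-F)^2e^{-3u/2}du\le C\eps^4 .
\]

For $I_n^-$, write $k=k_n$ and $u_n:=-\frac12\log k$. Since $x^2\partial_x^2=\partial_u^2-\partial_u$, the eigenvalue equations imply, for $u\le u_n$,
\[
|\ddot\phi_n-\dot\phi_n|\le Ck|\phi_n|,\qquad|\ddot\eta_n-\dot\eta_n|\le Ck|\eta_n|+C\eps k^{-1/2}|\psi_n| .
\]
On unit intervals $I\subset(-\infty,u_n]$ we apply the interpolation inequality
\[
\norm{\dot\varphi}_{L^4(I)}\le Ck^{1/2}\norm\varphi_{L^4(I)}+Ck^{-1/2}\norm{\ddot\varphi-\dot\varphi}_{L^4(I)}.
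\]
It shows that on $u\le u_n$ the derivatives $\dot\phi_n$ and $\dot\eta_n$ have $\norm\cdot_*$ norms at most $Ck^{\delta}$ and $C\eps k^{-1+4\delta}$. As $\Delta_n=\eta_n(2\phi_n+\eta_n)$ and $5\delta=\frac18$, we obtain
\[
\norm{e^{\delta|u|}\Delta_n}_2\le C\eps k^{-15/8},\qquad\norm{e^{\delta|u|}\dot\Delta_n}_{L^2(-\infty,u_n)}\le C\eps k^{-11/8}.
\]
Let $\chi_n$ be a cutoff with bounded derivative, equal to $1$ for $u\le u_n-1$ and to $0$ for $u\ge u_n$. Integration by parts gives
\[
I_n^-=-\int\dot F\,\partial_u(\chi_n\Delta_n)\,du+\int_{u_n-1}^0(1-\chi_n)\ddot F\Delta_n\,du-\int_{-\infty}^0F\Delta_n\,du .
\]
There is no boundary term, because $\Delta_n=O(x)$ at $x=0$. Since $\norm{\ddot F}_{L^2(u_n-1,0)}\le C\eps k^{3/8}$, we conclude that $|I_n^-|\le C\eps^2k_n^{-11/8}$. The sequence $k_n^{-11/8}$ belongs to $\fh$.
\end{proof}

\section{The eigenvalues}\label{sec:values}

Put $w:=2q+xq'=(F+\dot F)/x$ and
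\[
\omega_{mn}:=\lambda_m-\lambda_n,\qquad X_{mn}:=(x^2\psi_n,\psi_m),\qquad w_{mn}:=(w\psi_n,\psi_m).
\]
We measure the deviation from equal spacing by
\[
J_n:=\tfrac18\,\omega_{n+1,n}\,(\omega_{n+1,n}^2-4)\,X_{n+1,n}^2\quad(n\ge0),\qquad J_{-1}:=0 .
\]

\begin{lemma}\label{lem:sumrule}
For all $n\ge0$,
\[
J_n-J_{n-1}=\int(\ddot F-F)\psi_n^2\,du-\sum_{|m-n|\ge2}\frac{2\omega_{mn}}{\omega_{mn}^2-4}\,w_{mn}^2 .
\]
\end{lemma}
\begin{proof}
Since $xq$ is bounded, $\psi_n=O(x^{\nu+1/2})$ and $\psi_n'=O(x^{\nu-1/2})$ as $x\to0$; see \cite{kst}. Both decay faster than any power at infinity. So the boundary terms in the integrations by parts below vanish. Moreover, $w\psi_n$ and $D\psi_n:=x\psi_n'+\frac12\psi_n$ belong to $L^2(\R_+)$.

Because $2V_0+xV_0'=x^2-g$, we have the pointwise identities
\[
(H-\lambda_n)(x^2\psi_n)=-4D\psi_n,\qquad(H-\lambda_n)D\psi_n=(2\lambda_n+g-x^2-w)\psi_n .
\]
Pairing them with $\psi_m$ gives $(D\psi_n,\psi_m)=-\frac14\omega_{mn}X_{mn}$ for all $m$, and then
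\begin{equation}\label{eq:ladder-defect}
(\omega_{mn}^2-4)X_{mn}=4w_{mn}\qquad(m\ne n).
\end{equation}
Now $xw'=(\ddot F-F)/x$. Integration by parts and Parseval's identity yield
\[
\int(\ddot F-F)\psi_n^2\,du=\int xw'\psi_n^2\,dx=-2(w\psi_n,D\psi_n)=\frac12\sum_m\omega_{mn}w_{mn}X_{mn}.
\]
Use \eqref{eq:ladder-defect} to eliminate $w_{mn}$ when $m=n\pm1$, and $X_{mn}$ when $|m-n|\ge2$.
\end{proof}

\begin{proposition}\label{prop:N}
Define $N_n(F):=J_n-J_{n-1}-L_nF$. Then $\norm{N(F)}_\fh\le C\eps^2$. If
\begin{equation}\label{eq:goal}
L_nF+N_n(F)=0\quad\text{for all }n\ge0,
\end{equation}
then $\lambda_n=\lambda_n^0$ for all $n\ge0$.
\end{proposition}
\begin{proof}
By \eqref{eq:holder} and \eqref{eq:star}, $|w_{mn}|\le C\eps(k_mk_n)^{-1/2+\delta}$. By \eqref{eq:crude} and \eqref{eq:sum}, the series in Lemma~\ref{lem:sumrule} is thus $O(\eps^2k_n^{-15/8})$. The rest of $N_n(F)$ is the integral estimated in Lemma~\ref{lem:difference}. This proves the bound.

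If \eqref{eq:goal} holds, then every $J_n$ vanishes. Lemma~\ref{lem:eta} shows that $X_{n+1,n}\ne0$, so $\lambda_{n+1}-\lambda_n=2$. Hence $\lambda_n-\lambda_n^0$ is constant, and it tends to zero by \eqref{eq:L2}.
\end{proof}

\section{The deformations}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $d\in\N$. For every sufficiently small $c\in\R^d$ there is a real analytic function $F_c(u)$ such that $V_c=V_0+F_c/x$ has the form described in Lemma~\ref{lem:involution}, and $-d^2/dx^2+V_c$ has the spectrum $\{\lambda_n^0\}_{n\ge0}$. Moreover, with $Q_c:=\sum_{j=1}^dc_j\sin\xi_ju$,
\begin{equation}\label{eq:main}
\norm{F_c-Q_c}_\infty\le C|c|^{11/8},\qquad
\lim_{T\to\infty}\frac2T\int_0^TF_c(u)\sin\xi_ju\,du=c_j\quad(1\le j\le d).
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{eq:kernel}, $Q_c\in\cX$. Put $\eps:=2\norm{Q_c}_\cX\le C|c|$, and let $\cB$ be the closed ball of radius $\eps$ in $\cX$, with the topology of locally uniform convergence. This convex set is compact, because it is bounded in $H^2_{\rm loc}$ and each term of the norm is lower semicontinuous.

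For $Q\in\cB$ let $R=R(Q)$ be given by Proposition~\ref{prop:chart}, and set $F:=Q+R$. Since $[F]\le C\eps$, the results of Sections~\ref{sec:functions} and~\ref{sec:values} apply when $c$ is small. Define $A:=A^R+A_{N(F)}\in\cA$ and
\[
\Phi(Q):=Q_c-SA+\sum_{j=1}^ds_j(A)\sin\xi_ju,\qquad s_j(A):=-\frac{2\im A(i\xi_j)}{\theta'(\xi_j)} .
\]
Here $s_j(A)$ is the coefficient of $\sin\xi_ju$ in \eqref{eq:residues}. Lemmas~\ref{lem:S} and~\ref{lem:AR}, with Propositions~\ref{prop:inverse} and~\ref{prop:N}, show that $\Phi(Q)$ is real analytic and that
\begin{equation}\label{eq:self}
\norm{\Phi(Q)-Q_c}_\cX\le C\eps^{11/8}.
\end{equation}
So $\Phi$ maps $\cB$ into itself when $c$ is small.

We check that $\Phi$ is continuous. Let $Q_i\to Q$ in $\cB$. Then $R_i\to R$ and $F_i\to F$ locally uniformly and boundedly, so
\[
\sup_{x>0}\frac{|F_i-F|/x}{1+x^{-2}}\to0 .
\]
By \eqref{eq:form}, the quadratic forms converge in norm. Hence each eigenvalue converges, and each eigenfunction converges in the form norm. Therefore $J_n$ and $L_nF_i$ converge for every $n$, and $N(F_i)\to N(F)$ weakly in $\fh$. Likewise $R_i\to R$ weakly in the Hilbert space defined by the three norms in \eqref{eq:R}, on which $R\mapsto A^R$ is bounded and linear. Thus $A_i\to A$ weakly in $\cA$. By Lemma~\ref{lem:S}, $A\mapsto SA(u)$ and $A\mapsto s_j(A)$ are bounded functionals. So $\Phi(Q_i)\to\Phi(Q)$ pointwise, and by compactness also in $\cB$.

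The Schauder--Tychonoff theorem provides a fixed point $Q$ of $\Phi$. It is real analytic, and hence so is $F_c:=Q+R(Q)$. The potential $V_c$ has the required form by Proposition~\ref{prop:chart}. Applying $L_n$ to $Q=\Phi(Q)$ and using \eqref{eq:kernel}, we get
\[
L_nQ=-L_nR-N_n(F_c).
\]
This is \eqref{eq:goal}, so the spectrum is $\{\lambda_n^0\}_{n\ge0}$. The first assertion in \eqref{eq:main} follows from \eqref{eq:self} and $\norm R_\infty\le C\eps^{3/2}$. The second follows from \eqref{eq:residues}, the choice of $s_j$, and the decay of $R$.
\end{proof}

The second formula in \eqref{eq:main} shows that $c\mapsto V_c$ is injective and that $V_c\ne V_0$ for $c\ne0$. Every isotonic potential on $\R_+$ is a linear combination of $x^2$, $1$ and $x^{-2}$. The only such combination that differs from $V_0$ by $O(1/x)$ at both ends is $V_0$ itself. This proves the theorem stated in the Introduction.

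\appendix

\section{Some facts about the Laguerre functions}

Let $\mathrm L_n^\nu$ be the Laguerre polynomials, and
\[
\ell_n^\nu(\rho):=\Bigl(\frac{n!}{\Gamma(n+\nu+1)}\Bigr)^{1/2}\rho^{\nu/2}e^{-\rho/2}\,\mathrm L_n^\nu(\rho).
\]
The functions $\phi_n^\nu(x):=\sqrt x\,\ell_n^\nu(x^2/2)$ form an orthonormal basis of $L^2(\R_+)$, and $\phi_n=\phi_n^\nu$. The three-term recurrence gives the value of $(x^2\phi_n,\phi_{n+1})$ used in Lemma~\ref{lem:eta}. The relation $\rho\mathrm L_m^{\nu+1}=(m+\nu+1)\mathrm L_m^\nu-(m+1)\mathrm L_{m+1}^\nu$ \cite[\S18.9]{nist} reads
\begin{equation}\label{eq:ladder}
\sqrt{m+\nu+1}\,\phi_m-\sqrt{m+1}\,\phi_{m+1}=\frac x{\sqrt2}\,\phi_m^{\nu+1}.
\end{equation}

\begin{lemma}\label{lem:phi}
One has $\phi_n(x)^2\le C/k_n$ for $x\le k_n$, and $\norm{e^{\delta|u|/2}\phi_n}_4\le Ck_n^{-1/2+\delta}$.
\end{lemma}
\begin{proof}
With $K=4n+2\nu+2$, the standard bounds \cite[Lemma~1.5.3]{thangavelu} are
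\[
|\ell_n^\nu(\rho)|\le C\begin{cases}
(K\rho)^{\nu/2},&\rho\le1/K,\\
(K\rho)^{-1/4},&1/K\le\rho\le K/2,\\
K^{-1/4}(K^{1/3}+|K-\rho|)^{-1/4},&K/2\le\rho\le3K/2,\\
e^{-\rho/C},&\rho\ge3K/2 .
\end{cases}
\]
The first two give $\phi_n^2\le C\min(x,1/k_n)$ for $\rho\le K/2$. Integrating over the four regions, with $du=d\rho/2\rho$, gives $\int\phi_n^4e^{2\delta|u|}du\le Ck_n^{-2+2\delta}\log(n+2)$.
\end{proof}

Define $E_n(t):=\int_0^\infty\rho^\nu e^{-t\rho}\ell_n^\nu(\rho)^2d\rho$ for $\re t>-1$, and put
\[
C_\nu:=\frac{\Gamma(2\nu+1)}{\Gamma(\nu+1)},\qquad\gamma_j:=\frac{\Gamma(j+\nu+\frac12)}{j!\,\Gamma(\nu+\frac12)} .
\]
The second statement below is the inversion relation of \cite{suslov}. We derive it from the first.

\begin{lemma}\label{lem:generating}
As power series in $\zeta$,
\begin{equation}\label{eq:generating}
(1+t)^{2\nu+1}\sum_{n\ge0}E_n(t)\zeta^n=C_\nu(1-\zeta)^{-1/2}\sum_{j\ge0}\gamma_j\Bigl(\frac{1-t}{1+t}\Bigr)^{2j}\zeta^j .
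\end{equation}
Moreover, $\av{e^{-zu}}_n=M(z)\av{e^{zu}}_n$ for $|\re z|\le1$.
\end{lemma}
\begin{proof}
For $0<\zeta<1$, the Hille--Hardy formula \cite[\S18.18]{nist} states that
\[
\sum_n\zeta^n\ell_n^\nu(\rho)^2=\frac{\zeta^{-\nu/2}}{1-\zeta}\exp\Bigl(-\rho\,\frac{1+\zeta}{1-\zeta}\Bigr)I_\nu\Bigl(\frac{2\rho\sqrt\zeta}{1-\zeta}\Bigr).
\]
Combine it with $\int_0^\infty\rho^\nu e^{-p\rho}I_\nu(a\rho)\,d\rho=C_\nu(a/2)^\nu(p^2-a^2)^{-\nu-1/2}$, valid for $p>a>0$. For $t>0$ this gives
\[
\sum_nE_n(t)\zeta^n=C_\nu(1-\zeta)^{-1/2}\bigl[(1+t)^2-\zeta(1-t)^2\bigr]^{-\nu-1/2}.
\]
The binomial series and analytic continuation in $t$ prove \eqref{eq:generating}.

The last display also shows that $E_n(1/t)=t^{2\nu+1}E_n(t)$. Therefore
\[
\int_0^\infty t^{\nu-1/2-z/2}E_n(t)\,dt=\sqrt2\,\Bigl(\frac g2\Bigr)^{z/2}\Gamma\bigl(\nu+\tfrac12-\tfrac z2\bigr)\av{e^{zu}}_n
\]
is an even function of $z$, which is the second statement.
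\end{proof}

\end{document}
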